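\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\hS}{\widehat{S}}
\newcommand{\hg}{\widehat{g}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Encounters and escape of conditioned walks on the plane:\\
short martingale proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Popov, Rolla and Ungaretti bounded the speed of escape of the planar
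simple random walk conditioned to avoid the origin, and showed that two
independent copies of this transient walk meet infinitely often. We give
short, self-contained proofs of both theorems, with slightly better
bounds in the first. We use no central limit theorem, local or otherwise,
and no coupling with Brownian motion. The encounters follow from an exact
identity for the place of the first meeting.

\medskip\noindent
\textbf{Keywords:} conditioned random walk; potential kernel; future
minimum; collisions.\\
\textbf{MSC:} 60J10; 60G42, 60G50.
\end{abstract}

\section{Introduction and main results}

The subject of this note is the walk $\hS$ obtained by conditioning simple
random walk (SRW) on $\ZZ^2$ to avoid the origin forever. Comets, Popov
and Vachkovskaia~\cite{CPV} built two-dimensional random interlacements
out of its trajectories. The walk is transient, but only barely: for
instance, it visits every infinite set infinitely often~\cite{GPV}.

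Popov, Rolla and Ungaretti~\cite{PRU} proved two theorems that quantify
this weak transience, one on the speed of escape and one on the encounters
of two copies. Their proofs rest on Berry--Esseen bounds and on two-sided
estimates for the $n$-step transition probabilities of~$\hS$. Collin and
Popov~\cite{CP} later sharpened the first theorem, using a KMT-type
coupling to transfer results that Collin and Comets~\cite{CC} had obtained
for conditioned Brownian motion. Our purpose is to derive both theorems
of~\cite{PRU} directly from the basic properties of the potential kernel.

We first fix notation. Let $(S_n;\ n\ge0)$ be SRW on $\ZZ^2$, and write
$x\sim y$ when $|x-y|=1$. The potential kernel is
$a(x):=\sum_{n\ge0}(\PP_0[S_n=0]-\PP_x[S_n=0])$. We take the following
classical facts from~\cite[Section~4.4]{LL}: $a(0)=0$, $a(-x)=a(x)$,
$a(x)=1$ for $x\sim0$, and, for some constant $\kappa$,
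\begin{equation}\label{eq:a}
a(x)=\frac14\sum_{y\sim x}a(y)\quad\text{for }x\ne0,
\qquad
a(x)=\frac2\pi\ln|x|+\kappa+o(1)\quad\text{as }|x|\to\infty.
\end{equation}
The conditioned walk $(\hS_n;\ n\ge0)$ is the Markov chain on
$\ZZ^2\setminus\{0\}$ that jumps from $x$ to $y\sim x$ with probability
$a(y)/(4a(x))$. Subscripts on $\PP$ and $\EE$ indicate starting points.
The first theorem concerns the future minimum
\[
M_n:=\min_{m\ge n}|\hS_m|.
\]

\begin{theorem}\label{thm:speed}
There is a constant $c_*>0$ such that, for any starting point and any
$0<\delta<\frac12$, almost surely
\begin{equation}\label{eq:io}
M_n\le n^\delta\ \text{ i.o.},\qquad M_n\ge c_*\sqrt n\ \text{ i.o.},
\end{equation}
and
\begin{equation}\label{eq:ev}
e^{\ln^{1-\delta}n}\le M_n\le\sqrt{(2+\delta)\,n\ln\ln n}
\quad\text{eventually}.
\end{equation}
\end{theorem}

This contains~\cite[Theorem~1.2]{PRU}, which has $\sqrt n/\ln^\delta n$ in
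place of $c_*\sqrt n$ and $e+\delta$ in place of $2+\delta$. The second
theorem is~\cite[Theorem~1.3]{PRU}. Here $\hS^1$ and $\hS^2$ are
independent copies of~$\hS$, and the parity of a site is that of the sum
of its coordinates.

\begin{theorem}\label{thm:enc}
If $x_1,x_2\in\ZZ^2\setminus\{0\}$ have the same parity, then
$\PP_{x_1,x_2}[\hS^1_n=\hS^2_n\ \text{i.o.}]=1$.
\end{theorem}

\begin{remark}
We neither use nor reprove the local limit estimates
of~\cite[Proposition~1.5]{PRU}. The same goes for the finer results
of~\cite{CP}, namely an integral test for the small values of $M_n$ and
the order $\sqrt{n\ln\ln\ln n}$ of its large values.
\end{remark}

In the proof of Theorem~\ref{thm:enc}, the local limit estimates are
replaced by the next statement. Define
\[
T:=\inf\{n\ge0;\ \hS^1_n=\hS^2_n\}
\quad\text{and}\quad
g(x,y):=a(x)+a(y)-a(x-y).
\]

\begin{proposition}\label{prop:meet}
If $x,y\in\ZZ^2\setminus\{0\}$ have the same parity, then
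\begin{equation}\label{eq:identity}
\EE_{x,y}\Bigl[\frac{2}{a(\hS^1_T)};\ T<\infty\Bigr]
=\frac{g(x,y)}{a(x)a(y)}
\end{equation}
and
\begin{equation}\label{eq:meet}
\PP_{x,y}[T<\infty]\ge\frac{g(x,y)^2}{16\,a(x)a(y)}.
\end{equation}
\end{proposition}

The right-hand side of~\eqref{eq:identity} is the symmetrized Green
function of~$\hS$. Popov~\cite{P} uses it as a martingale with one
argument frozen, whereas we let both arguments move. Evaluating a
two-point potential along two walks is a known device for meeting times of
finite reversible chains, see Aldous~\cite{A} and Coppersmith, Tetali and
Winkler~\cite{CTW}. A Green function criterion for collisions on recurrent
graphs is given in~\cite{BPS}. To our knowledge,
Proposition~\ref{prop:meet} and its application are new.

Three of the four bounds in Theorem~\ref{thm:speed} follow the
Borel--Cantelli strategy of~\cite{PRU}, with simpler inputs. The hard one
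is the second bound in~\eqref{eq:io}. Its counterpart in~\cite{PRU} is
proved by the Kochen--Stone theorem at deterministic times, which requires
asymptotically exact first and second moments. We work instead at the
times when $a(\hS)$ first reaches integer levels, as in the second moment
method for cutpoints of James and Peres~\cite{JP} (see also~\cite{LMW}).
The correlation bound then takes one line. Its constant does not matter,
because L\'evy's zero--one law turns a uniformly positive probability into
probability one.

Section~\ref{sec:aux} records some elementary facts, and
Section~\ref{sec:pos} proves the two lemmas we need about a single walk.
Section~\ref{sec:speed} proves Theorem~\ref{thm:speed}.
Section~\ref{sec:enc}, which does not depend on Section~\ref{sec:speed},
proves Proposition~\ref{prop:meet} and Theorem~\ref{thm:enc}.

\step{Notational remarks.}
The letters $c,C$ stand for positive universal constants whose values may
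vary; in particular, they do not depend on starting points. We write
$f\asymp h$ for $ch\le f\le Ch$. The filtration generated by the walk, or
pair of walks, under discussion is $(\FF_n)$.

\section{Auxiliary results}\label{sec:aux}

It is convenient to measure the distance to the origin by $a$ itself, so
we set
\[
Z_n:=a(\hS_n),\qquad J_n:=\min_{m\ge n}Z_m,\qquad
\sigma_k:=\inf\{n\ge0;\ Z_n\ge k\}.
\]
By~\eqref{eq:a},
\begin{equation}\label{eq:scale}
|x|^2\asymp e^{\pi a(x)}\ \text{ for }x\ne0,
\qquad\text{and hence}\qquad M_n^2\asymp e^{\pi J_n}.
\end{equation}
Since $|\hS_n|\le|\hS_0|+n$ and $2/\pi<1$, there is a deterministic $n_0$,
depending on the starting point, with
\begin{equation}\label{eq:crude}
Z_n\le\ln n\quad\text{for }n\ge n_0.
\end{equation}
The maximum principle gives
\begin{equation}\label{eq:lip}
a(x)\ge1\ \text{ for }x\ne0,\qquad |a(x)-a(y)|\le1\ \text{ for }x\sim y.
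\end{equation}
Indeed, $a$ is harmonic off the origin, equals $1$ on its neighbors and
tends to infinity. For $v\sim0$, the function $x\mapsto a(x+v)-a(x)$
vanishes at infinity and is harmonic except at $0$ and $-v$, where its
values are $1$ and $-1$.

The transition probabilities of $\hS$ telescope. Thus, for a finite path
$\gamma$ from $x$ to $y$ that avoids the origin,
\begin{equation}\label{eq:path}
\PP_x[\hS\text{ follows }\gamma]
=\frac{a(y)}{a(x)}\,\PP_x[S\text{ follows }\gamma].
\end{equation}

Finally, we use L\'evy's zero--one law in the following standard form.

\begin{lemma}\label{lem:levy}
Let $E_1,E_2,\ldots\in\FF_\infty$. Almost surely on the event that only
finitely many $E_n$ occur, we have $\PP[E_n\mid\FF_n]\to0$.
\end{lemma}

\begin{proof}
Let $U_m:=\bigcup_{n\ge m}E_n$. By martingale convergence, almost surely
for every $m$ we have
$\limsup_n\PP[E_n\mid\FF_n]\le\lim_n\PP[U_m\mid\FF_n]=\ind_{U_m}$.
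\end{proof}

\section{On the position of a single walk}\label{sec:pos}

The first lemma says that $\hS$ moves outwards at least diffusively.

\begin{lemma}\label{lem:exit}
There is a constant $C_1$ such that $\EE_x[\sigma_k]\le C_1e^{\pi k}$ for
all $x\ne0$ and $k\ge1$.
\end{lemma}

\begin{proof}
We may assume $a(x)<k$. Then $\sigma_k$ is the exit time of $\hS$ from the
finite set $\{y\ne0;\ a(y)<k\}$. Let $\tau$ be the exit time of $S$ from
the same set. Both have finite mean, by irreducibility.
By~\eqref{eq:lip}, either $S_\tau=0$ or $k\le a(S_\tau)<k+1$. In both
cases $(k+1)|S_\tau|^2\le C_1e^{\pi k}a(S_\tau)$ for a suitable $C_1$,
by~\eqref{eq:scale}. Now apply~\eqref{eq:path}, and then stop the
martingales $|S_n|^2-n$ and $a(S_{n\wedge\tau})$ at $\tau$:
\[
a(x)\,\EE_x[\sigma_k]=\EE_x[\tau\,a(S_\tau)]
\le(k+1)\,\EE_x[\tau]
\le(k+1)\,\EE_x|S_\tau|^2
\le C_1e^{\pi k}a(x).\qedhere
\]
\end{proof}

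The second lemma controls returns towards the origin. The martingale in
its proof and a version of~\eqref{eq:return} are due to~\cite{CPV}.

\begin{lemma}\label{lem:return}
For all $x\ne0$, $r>0$ and $n\ge2$,
\begin{gather}
\EE_x[1/Z_n]\le\frac{C}{\ln n},\label{eq:inverse}\\
\min\Bigl\{1,\frac{r-1}{a(x)}\Bigr\}\le\PP_x[J_0\le r]\le\frac{r}{a(x)},
\label{eq:return}\\
\PP_x[J_n\le r]\le\frac{Cr}{\ln n}.\label{eq:late}
\end{gather}
\end{lemma}

\begin{proof}
We have $\EE_y[1/Z_1]=\#\{z\sim y;\ z\ne0\}/(4a(y))$. So $1/Z_n$ is a
supermartingale with values in $(0,1]$, and it is a martingale until $\hS$
hits a neighbor of the origin. By optional stopping and
Lemma~\ref{lem:exit},
\[
\EE_x[1/Z_n]\le\EE_x[1/Z_{n\wedge\sigma_k}]
\le\frac1k+\PP_x[\sigma_k>n]\le\frac1k+\frac{C_1e^{\pi k}}{n}.
\]
As $\pi<4$, the choice $k=\lceil\frac14\ln n\rceil$
gives~\eqref{eq:inverse}.

The bounds~\eqref{eq:return} are trivial unless $1\le r<a(x)$. In that
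case let $\rho:=\inf\{n;\ Z_n\le r\}$, so that
$\{J_0\le r\}=\{\rho<\infty\}$. Before $\rho$ the walk visits no neighbor
of the origin, hence $1/a(x)=\EE_x[1/Z_{n\wedge\rho}]$. Letting
$n\to\infty$ and using~\eqref{eq:inverse}, we get
\[
1/a(x)=\EE_x[1/Z_\rho;\ \rho<\infty].
\]
Since $r-1\le Z_\rho\le r$ by~\eqref{eq:lip}, this
proves~\eqref{eq:return}. Lastly, the Markov property
and~\eqref{eq:return} give $\PP_x[J_n\le r]\le r\,\EE_x[1/Z_n]$,
and~\eqref{eq:late} follows from~\eqref{eq:inverse}.
\end{proof}

\section{Speed of escape}\label{sec:speed}

We fix the starting point $x$ and prove the four bounds of
Theorem~\ref{thm:speed} in turn.

\step{Eventually $M_n\le\sqrt{(2+\delta)n\ln\ln n}$.}
For a unit vector $v\in\mathbb{R}^2$,
\[
\EE_0\bigl[e^{t\langle S_1,v\rangle}\bigr]
=\cosh\frac{t(v_1+v_2)}2\,\cosh\frac{t(v_1-v_2)}2\le e^{t^2/4},
\]
so Chernoff's bound gives $\PP_0[\langle S_n,v\rangle\ge s]\le e^{-s^2/n}$
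for $s>0$. Fix $\theta>1$ with $2\theta^3<2+\delta$. Choose finitely many
unit vectors, say $C_\theta$ of them, such that each $y$ satisfies
$\langle y,v\rangle\ge|y|/\sqrt\theta$ for at least one chosen $v$. Let
$u_n:=\theta\sqrt{2n\ln\ln n}$. By~\eqref{eq:path} and~\eqref{eq:crude},
for large $n$,
\[
\PP_x[|\hS_n-x|>u_n]\le(\ln n)\,\PP_0[|S_n|>u_n]
\le C_\theta(\ln n)^{1-2\theta}.
\]
This is summable along $n_k=\lceil\theta^k\rceil$. Almost surely, then,
$M_n\le|\hS_{n_k}|\le|x|+u_{n_k}$ for all large $k$ and
$n_{k-1}<n\le n_k$. Hence
$\limsup_n M_n^2/(n\ln\ln n)\le2\theta^3<2+\delta$.

\step{Infinitely often $M_n\le n^\delta$.}
Let $E_n:=\{J_n\le\frac\delta2\ln n\}$. By the Markov property,
\eqref{eq:return} and~\eqref{eq:crude}, we have
$\liminf_n\PP_x[E_n\mid\FF_n]\ge\delta/2$. By Lemma~\ref{lem:levy},
infinitely many $E_n$ occur almost surely. On $E_n$,
\eqref{eq:scale} gives $M_n\le Cn^{\pi\delta/4}$, which is at most
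$n^\delta$ for large~$n$.

\step{Eventually $M_n\ge e^{\ln^{1-\delta}n}$.}
Let $t_k:=\lceil\exp(2^k)\rceil$. By~\eqref{eq:late},
\[
\PP_x\bigl[J_{t_k}\le2^{(1-\delta)(k+1)}\bigr]\le C\,2^{-\delta k},
\]
which is summable. So almost surely, for all large $k$ and
$t_k\le n<t_{k+1}$,
\[
J_n\ge J_{t_k}>2^{(1-\delta)(k+1)}\ge\ln^{1-\delta}n.
\]
The claim follows because $M_n\ge c\,e^{\pi J_n/2}$ and $\pi/2>1$.

\step{Infinitely often $M_n\ge c_*\sqrt n$.}
For integers $k>a(x)$, consider the event that level $k$ is reached in
diffusive time and the walk stays above level $k-1$ from then on:
\[
A_k:=\bigl\{\sigma_k\le2C_1e^{\pi k},\ J_{\sigma_k}>k-1\bigr\}.
\]
By~\eqref{eq:scale}, there is a universal $c_*>0$ such that
$M_{\sigma_k}\ge2c_*\sqrt{\sigma_k}$ on $A_k$. As $\sigma_k\to\infty$,
\begin{equation}\label{eq:H}
\{A_k\text{ i.o.}\}\subseteq
H:=\Bigl\{\limsup_n M_n/\sqrt n>c_*\Bigr\}.
\end{equation}
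It suffices to show that $\PP_x[H]=1$.

Let $a(x)<j\le k$. Since $k\le Z_{\sigma_k}<k+1$, the strong Markov
property and~\eqref{eq:return} give
\begin{equation}\label{eq:cond}
\PP_x[J_{\sigma_k}>j-1\mid\FF_{\sigma_k}]\ge\frac{k-j+1}{k},
\qquad
\PP_x[J_{\sigma_k}>k-1\mid\FF_{\sigma_k}]\le1-\frac{k-2}{k+1}\le\frac3k.
\end{equation}
The first bound with $j=k$, together with Lemma~\ref{lem:exit} and
Markov's inequality, yields $\PP_x[A_k]\ge1/(2k)$. Next, write
$A_j=B\cap\{J_{\sigma_k}>j-1\}$, where
\[
B:=\bigl\{\sigma_j\le2C_1e^{\pi j},\
Z_n>j-1\text{ for }\sigma_j\le n\le\sigma_k\bigr\}\in\FF_{\sigma_k}.
\]
Using the second bound in~\eqref{eq:cond} and then the first,
\[
\PP_x[A_j\cap A_k]\le\frac3k\,\PP_x[B]\le\frac{3}{k-j+1}\,\PP_x[A_j].
\]
For $K>m>a(x)$, the variable $N:=\sum_{k=m}^K\ind_{A_k}$ therefore
satisfies $\EE_x[N]\ge\frac12\ln(K/m)$ and
$\EE_x[N^2]\le6(1+\ln K)\,\EE_x[N]$. By the Cauchy--Schwarz inequality,
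\[
\PP_x\Bigl[\bigcup_{k\ge m}A_k\Bigr]\ge\frac{\EE_x[N]^2}{\EE_x[N^2]}
\ge\frac{\ln(K/m)}{12(1+\ln K)}.
\]
Let $K\to\infty$ and then $m\to\infty$. By~\eqref{eq:H} we obtain
$\PP_x[H]\ge\frac1{12}$, and this holds for every $x\ne0$. The event $H$
is invariant under time shifts, so
$\PP_x[H\mid\FF_n]=\PP_{\hS_n}[H]\ge\frac1{12}$ for all $n$.
Lemma~\ref{lem:levy} with $E_n=H$ gives $\PP_x[H]=1$, and
Theorem~\ref{thm:speed} is proved.\qed

\section{Encounters of two independent walks}\label{sec:enc}

We write $Z^i$ and $J^i$ for the processes associated with $\hS^i$. Since
$|x-y|\le2\max\{|x|,|y|\}$ and $a\ge0$, it follows from~\eqref{eq:scale}
that, for $x,y\ne0$,
\begin{equation}\label{eq:g}
\min\{a(x),a(y)\}-C\le g(x,y)\le a(x)+a(y).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:meet}]
Let $\hg(x,y):=g(x,y)/(a(x)a(y))$ for $x,y\ne0$. We claim that
$\hg(\hS^1_{n\wedge T},\hS^2_{n\wedge T})$ is a martingale. The two walks
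always have the same parity, so consider nonzero sites $x\ne y$ of the
same parity. Since $g$ vanishes when either argument is $0$,
\begin{equation}\label{eq:mart}
\EE_{x,y}\bigl[\hg(\hS^1_1,\hS^2_1)\bigr]
=\frac{1}{a(x)a(y)}\cdot\frac1{16}\sum_{x'\sim x}\,\sum_{y'\sim y}
\bigl(a(x')+a(y')-a(x'-y')\bigr),
\end{equation}
where each sum runs over all four neighbors. The first two terms average
to $a(x)$ and $a(y)$. For the third, $x-y'\ne0$ by parity, so averaging
over $x'$ gives $a(x-y')$. As $x-y\ne0$, averaging next over $y'$ gives
$a(x-y)$. Thus~\eqref{eq:mart} equals $\hg(x,y)$, which proves the claim.

On the diagonal we have $\hg(z,z)=2/a(z)$. Hence, for any nonzero $x,y$ of
the same parity,
\[
\hg(x,y)=\EE_{x,y}\bigl[2/Z^1_T;\ T\le n\bigr]
+\EE_{x,y}\bigl[\hg(\hS^1_n,\hS^2_n);\ T>n\bigr].
\]
By~\eqref{eq:g}, $|\hg(\hS^1_n,\hS^2_n)|\le C(1/Z^1_n+1/Z^2_n)$, so the
last term tends to $0$ by~\eqref{eq:inverse}. This
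proves~\eqref{eq:identity}, and shows in particular that $g(x,y)\ge0$.

Now let $p:=\PP_{x,y}[T<\infty]$. Put $W:=1/Z^1_T$ if $T<\infty$, and
$W:=0$ otherwise. For $t>0$, the event $\{W>t\}$ has probability at
most~$p$. It also forces the two independent events $\{J^1_0\le1/t\}$ and
$\{J^2_0\le1/t\}$, because both walks visit the meeting point.
By~\eqref{eq:identity} and~\eqref{eq:return},
\[
\frac{g(x,y)}{2a(x)a(y)}=\EE_{x,y}[W]
\le\int_0^\infty\min\Bigl\{p,\frac{1}{t^2a(x)a(y)}\Bigr\}\,dt
=2\sqrt{\frac{p}{a(x)a(y)}}.
\]
Squaring gives~\eqref{eq:meet}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:enc}]
Write $\PP=\PP_{x_1,x_2}$ and fix $\varepsilon\in(0,1)$. Let $E_n$ be the
event that the walks meet at some time $m\ge n$, and let
\[
G_n:=\{Z^1_n>\varepsilon\ln n,\ Z^2_n>\varepsilon\ln n\}.
\]
By~\eqref{eq:inverse} and Markov's inequality,
$\PP[G_n^c]\le C\varepsilon$ for all $n\ge2$. By the Markov property,
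\eqref{eq:meet}, \eqref{eq:g} and~\eqref{eq:crude}, for all large $n$ we
have
\[
\PP[E_n\mid\FF_n]\ge\frac{(\varepsilon\ln n-C)^2}{16\ln^2n}
\ge\frac{\varepsilon^2}{17}\qquad\text{on }G_n.
\]
On the event that the walks meet only finitely often,
Lemma~\ref{lem:levy} gives $\PP[E_n\mid\FF_n]\to0$ almost surely, so $G_n$
fails for all large $n$. By Fatou's lemma, this event has probability at
most $\liminf_n\PP[G_n^c]\le C\varepsilon$. Since $\varepsilon$ is
arbitrary, its probability is zero.
\end{proof}

\end{document}
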